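\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}
\newtheorem{question}{Question}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\ito}{\to^{\mathrm{ind}}}

\begin{document}
\title{Ramsey Finite Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniform hypergraph $F$ is an \emph{$r$-Ramsey hypergraph} of $H$ if every coloring of its edges with $r$ colors produces a monochromatic copy of $H$. The hypergraph $H$ is \emph{$r$-Ramsey finite} if only finitely many of its $r$-Ramsey hypergraphs are minimal under inclusion. For graphs and two colors it is classical that this happens exactly for the disjoint unions of an odd star and a matching.

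We solve the problem in all higher uniformities: for $k\geq 3$ and $r\geq 2$, a $k$-uniform hypergraph is $r$-Ramsey finite if and only if it is a matching. We also prove that for all $k,r\geq 2$ every $k$-uniform hypergraph with at least two edges has infinitely many minimal induced $r$-Ramsey hypergraphs.

Both results come from constructions of Ramsey hypergraphs in which every small subgraph can be colored without a monochromatic copy of $H$. Unless $H$ is a system of nested sunflowers, two colors suffice for these small subgraphs, however large $r$ is.
\end{abstract}

\section{Introduction}\label{sec:intro}

For each uniform hypergraph $H$ and each $r\geq 2$, Ramsey's theorem provides a hypergraph $F$ whose edges cannot be $r$-colored without creating a monochromatic copy of $H$. We call $F$ an \emph{$r$-Ramsey hypergraph} of $H$ and write $F\to_r H$. It is \emph{minimal} if none of its proper subgraphs has this property. The systematic study of minimal Ramsey graphs goes back to Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL} and to Ne\v{s}et\v{r}il and R\"odl~\cite{NR78}. One of the oldest problems of the area is to decide whether, up to isomorphism, a given $H$ has finitely many of them. If so, then $H$ is \emph{$r$-Ramsey finite}, and otherwise it is \emph{$r$-Ramsey infinite}.

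For graphs and two colors the answer has been known since the work of R\"odl and Ruci\'nski~\cite{RR}, see Theorem~\ref{thm:graphs} below. In higher uniformity we are only aware of results that apply to special classes, such as complete or linear hypergraphs. Here we give the answer for all hypergraphs of uniformity at least three and any number of colors.

We also treat induced copies. Write $F\ito_r H$ if every $r$-coloring of the edges of $F$ yields a monochromatic copy of $H$ that is an induced subgraph of $F$. Such an \emph{induced $r$-Ramsey hypergraph} is \emph{minimal} if none of its proper induced subgraphs has this property. All our proofs of infiniteness use the following fact.

\begin{observation}\label{obs:local}
Suppose that for every $t$ there is a hypergraph $F$ with $F\to_r H$ such that no subgraph $F'$ of $F$ with at most $t$ edges satisfies $F'\to_r H$. Then $H$ is $r$-Ramsey infinite. The same holds with vertices in place of edges, and for the induced notions.
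\end{observation}

\paragraph{Outline.}
After fixing some notation we state two existence theorems for Ramsey hypergraphs whose small subgraphs are not Ramsey, and then their consequences for Ramsey finiteness. The introduction ends with an account of the earlier techniques that we use. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} lists some remaining problems.

\paragraph{Definitions and Notation.}
Let $[k]=\{1,\ldots,k\}$. A \emph{$k$-graph} is a finite $k$-uniform hypergraph, and a coloring of a $k$-graph is a coloring of its edges. A set $A$ of edges is identified with the $k$-graph on the union $V(A)$ of these edges. A \emph{matching} is a $k$-graph whose edges are pairwise disjoint; isolated vertices are allowed. A \emph{sunflower} is a family of sets any two of which meet in the same set, its \emph{kernel}.

A $k$-graph is \emph{laminar} if for any two vertices $x$, $y$ the set of edges containing $x$ and the set of edges containing $y$ are nested or disjoint. Equivalently, for each edge $e$ the intersections of $e$ with the other edges form a chain. The laminar $2$-graphs are the star forests.

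A $k$-graph is \emph{ordered} if its vertex set is linearly ordered. For an edge $e=\{v_1<\cdots<v_k\}$ and $I\subseteq[k]$ let $e[I]=\{v_i\mid i\in I\}$. We call $I$ the \emph{position} of the set $e[I]$ in $e$, and $i$ the position of $v_i$.

\paragraph{Locally Colorable Ramsey Hypergraphs.}
If a graph $H$ contains a cycle, then a random graph at the threshold for the Ramsey property satisfies the assumption of Observation~\ref{obs:local}~\cite{RR}. For $k$-graphs the corresponding upper bound on the threshold is due to Conlon and Gowers~\cite{CG} and to Friedgut, R\"odl, and Schacht~\cite{FRS}. It is tight for complete $k$-graphs~\cite{NPSS}, but Gugelmann \emph{et al.}~\cite{G17} show that it can fail to be tight for reasons that have no counterpart in graphs. The girth Ramsey theorem of Reiher and R\"odl~\cite{ReRo} gives Ramsey hypergraphs that locally look like forests of copies of $H$, provided that $H$ is linear, that is, no two edges share two vertices.

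The next two theorems together cover every $k$-graph with $k\geq 3$ that is not a matching.

\begin{theorem}\label{thm:nonlaminar}
Let $k,r\geq 2$ and let $H$ be a $k$-graph that is not laminar. For every $t$ there is a $k$-graph $F$ with $F\ito_r H$ such that each subgraph of $F$ with at most $t$ edges has a $2$-coloring without monochromatic copies of $H$.
\end{theorem}

\begin{theorem}\label{thm:laminar}
Let $k\geq 3$ and $r\geq 2$, and let $H$ be a laminar $k$-graph that is not a matching. For every $t$ there is a $k$-graph $F$ with $F\ito_r H$ such that each subgraph of $F$ with at most $t$ edges has an $r$-coloring without monochromatic copies of $H$.
\end{theorem}

In both theorems the colorings of the small subgraphs avoid all copies of $H$, induced or not.

\paragraph{Ramsey Finiteness.}
The known characterization for graphs is the outcome of a series of papers.

\begin{theorem}[\cite{BEFRS,BEFS,Fa,NR78,RR}]\label{thm:graphs}
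A graph with at least one edge and without isolated vertices is $2$-Ramsey finite if and only if it is the disjoint union of a star with an odd number of edges and a possibly empty matching.
\end{theorem}

For pairs of graphs the characterization was recently completed by Mao~\cite{Mao}, using~\cite{Fa,Lu} and the resolution of the Kohayakawa--Kreuter conjecture~\cite{CMSW}. Our main result shows that the odd stars have no analog in higher uniformity.

\begin{theorem}\label{thm:main}
Let $k\geq 3$ and $r\geq 2$. A $k$-graph is $r$-Ramsey finite if and only if it is a matching.
\end{theorem}

For induced copies only the trivial exceptions remain.

\begin{theorem}\label{thm:induced}
Let $k,r\geq 2$. A $k$-graph has infinitely many minimal induced $r$-Ramsey hypergraphs if and only if it has at least two edges.
\end{theorem}

To our knowledge the graph case of this last problem originates with Ne\v{s}et\v{r}il and R\"odl~\cite{NR78}. For graphs other than star forests it can also be handled by the methods of~\cite{NR78,RR}.

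\paragraph{Related Techniques.}
Our Ramsey hypergraphs consist of copies of a fixed $k$-graph placed on the members of a sparse random set system. Constructions of this kind are used for example in~\cite{Lu,MMM}. Coloring each copy by its color pattern is a standard device of structural Ramsey theory, see~\cite{ReRo}. We prove the Ramsey property of the set system by the container argument of Nenadov and Steger~\cite{NS}, which Rollin~\cite{Ro} adapted to ordered graphs. The colorings in Cases~2, 4, and~5 of the proof of Theorem~\ref{thm:nonlaminar} extend colorings of ordered forests from~\cite{Ro}. The gadget in the proof of Theorem~\ref{thm:laminar} is built from positive signal senders in the sense of~\cite{BEL}. Senders for complete $3$-graphs are constructed by Clemens and Person~\cite{CP}.

\section{Proofs}\label{sec:proofs}

The integers $k,r\geq 2$ are fixed throughout, and we always assume that $t\geq 4$. When proving Theorems~\ref{thm:nonlaminar} and~\ref{thm:laminar} and the infinite case of Theorem~\ref{thm:induced} we may assume that $H$ has no isolated vertices. Indeed, we can remove them, construct $F$, and then add $|V(H)|$ isolated vertices to $F$.

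\subsection{Sparse Families and a Gluing Lemma}

Let $\cS$ be a finite family of finite sets, repetitions allowed, and let $V(\cS)$ be its union. The \emph{overlap} of $\cS$ is
\[
\ov(\cS)=\sum_{S\in\cS}|S|-|V(\cS)|=\sum_{v\in V(\cS)}(\deg_{\cS}(v)-1).
\]
For a real $\theta\geq 0$, the family is \emph{$\theta$-sparse} if $\ov(\cU)\leq\theta(|\cU|-1)$ for all nonempty $\cU\subseteq\cS$. It is \emph{$(\theta,t)$-sparse} if this holds whenever $1\leq|\cU|\leq t$. A nonempty subfamily attaining equality is \emph{tight}. In particular each single member forms a tight subfamily. When these terms are applied to a family of $k$-graphs, they refer to the vertex sets.

\begin{lemma}\label{lem:facts}
Let $\cS$ be $\theta$-sparse.
\begin{enumerate}
\item\label{f:shrink} The family stays $\theta$-sparse if each member is replaced by some pairwise disjoint subsets of it.
\item\label{f:disjoint} If $\cU$, $\cU'$ are disjoint tight subfamilies, then $|V(\cU)\cap V(\cU')|\leq\theta$, with equality if and only if $\cU\cup\cU'$ is tight.
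\item\label{f:uncross} If two tight subfamilies have a common member, then their union and intersection are tight.
\item\label{f:forest} If $\theta$ is a positive integer, then the bipartite graph joining each member of $\cS$ to each of its $\theta$-element subsets is a forest.
\end{enumerate}
\end{lemma}

\begin{proof}
The operation in~\ref{f:shrink} does not increase degrees, and any $m$ new sets come from at most $m$ old ones. Part~\ref{f:disjoint} follows from $\ov(\cU\cup\cU')=\ov(\cU)+\ov(\cU')+|V(\cU)\cap V(\cU')|$. Part~\ref{f:uncross} holds since $\theta(|\cU|-1)-\ov(\cU)$ is a submodular function of $\cU$ that is nonnegative on nonempty subfamilies. For~\ref{f:forest}, consider a cycle $S_1X_1\cdots S_mX_m$. Each of $S_2,\ldots,S_{m-1}$ meets the union of its predecessors in at least $\theta$ points, and $S_m$ does so in at least $|X_{m-1}\cup X_m|>\theta$ points. This contradicts sparsity.
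\end{proof}

We call the graph in~\ref{f:forest} the \emph{incidence forest} of $\cS$. We use the container theorem in the following form.

\begin{theorem}[\cite{BMS,ST}]\label{thm:containers}
For all $m\geq 2$ and $c,\delta>0$ there is $C>0$ such that the following holds. Let $\cH$ be an $m$-uniform hypergraph with $N$ vertices and at least one edge, and let $0<\tau<1$. Suppose that for each $\ell\in[m]$ any $\ell$ vertices lie in at most $c\tau^{\ell-1}|E(\cH)|/N$ common edges. Then there are at most $(N+1)^{C\tau N}$ vertex sets, called containers, each spanning at most $\delta|E(\cH)|$ edges, such that every independent set of $\cH$ lies in a container.
\end{theorem}

A family is \emph{ordered} if its union is linearly ordered. Copies of ordered families are required to preserve the order.

\begin{lemma}\label{lem:sparseRamsey}
Let $\cT$ be an ordered $\theta$-sparse family of $a$-sets, where $0\leq\theta<a$. For all $q$ and $t$ there is an ordered $(\theta,t)$-sparse family $\cG$ of $a$-sets such that every $q$-coloring of the members of $\cG$ yields a monochromatic copy of $\cT$.
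\end{lemma}

\begin{proof}
We may assume that $|\cT|\geq 2$. Let $v=|V(\cT)|$. Choose $R$ such that each $(q+1)$-coloring of the $a$-subsets of $[R]$ has a monochromatic $v$-set, and put $\delta=1/(2q\binom Rv)$ and $\gamma=1/(2\binom Ra)$.

For large $n$ let $\cH$ be the hypergraph whose vertices are the $a$-subsets of $[n]$ and whose edges are the $\binom nv$ copies of $\cT$. Put $\tau=n^{\theta-a}$. Any $\ell$ members of a copy of $\cT$ cover at least $a+(a-\theta)(\ell-1)$ points, so they lie in at most $n^{v-a}\tau^{\ell-1}$ copies. Hence Theorem~\ref{thm:containers} applies and gives $\exp(O(n^\theta\log n))$ containers.

Consider any $q$ containers. Each $R$-subset of $[n]$ contains a copy of $\cT$ lying in one of them, or an $a$-set lying in none of them. By averaging, the first alternative holds for at most half of the $R$-sets. Thus at least $\gamma\binom na$ of the $a$-sets lie in none of the $q$ containers.

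Since overlaps are integers, there is $\eta>0$ such that for $\ell\leq t$ an overlap larger than $\theta(\ell-1)$ is at least $\theta(\ell-1)+\eta$. Fix $0<\varepsilon<\min\{\eta/t,a-\theta\}$ and select each $a$-set independently with probability $p=n^{\theta-a+\varepsilon}$. Let $\mu=p\binom na=\Theta(n^{\theta+\varepsilon})$. By Chernoff's inequality and the union bound, with high probability every union of $q$ containers misses at least $\gamma\mu/2$ selected sets. For $\ell\leq t$ the expected number of families of $\ell$ selected sets with overlap larger than $\theta(\ell-1)$ is
\[
O\bigl(n^{a\ell-\theta(\ell-1)-\eta}p^\ell\bigr)=O\bigl(n^{\theta-\eta+\varepsilon\ell}\bigr)=o(\mu).
\]
So with high probability we obtain a $(\theta,t)$-sparse family $\cG$ by deleting $o(\mu)$ selected sets. It is not covered by $q$ containers, and hence not by $q$ independent sets of $\cH$.
\end{proof}

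A \emph{labeled $k$-graph} is a $k$-graph $B$ with a map $\lambda$ from $V(B)$ to a linearly ordered set $W$ that is injective on every edge. We order its vertices by their labels, breaking ties arbitrarily. Positions within edges do not depend on how ties are broken.

Let $H$ be a $k$-graph without isolated vertices and let $A_1,\ldots,A_m$ be a partition of its edges. A \emph{placement} of this partition in $B$ consists of
\begin{itemize}
\item a map $\varphi\colon V(H)\to W$ that is injective on each $V(A_i)$, and
\item for each $i$ an isomorphism $\psi_i$ from $A_i$ onto an induced subgraph of $B$ with $\lambda\circ\psi_i=\varphi$ on $V(A_i)$.
\end{itemize}
Thus the parts are embedded separately, and they only have to agree on the labels. We say that $B$ \emph{forces} the partition if for every $r$-coloring of $B$ there is a placement for which $\psi_1(A_1)\cup\cdots\cup\psi_m(A_m)$ is monochromatic.

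\begin{lemma}[Gluing]\label{lem:glue}
Suppose that a labeled $k$-graph $B$ forces a $\theta$-sparse partition $A_1,\ldots,A_m$ of $H$, where $0\leq\theta<k$. Then for every $t$ there is a labeled $k$-graph $F$ with $F\ito_r H$ that is the union of a $(\theta,t)$-sparse family of label-preserving copies of $B$.
\end{lemma}

\begin{proof}
Let $U$ be the ordered set consisting of $V(B)$ followed by $k$ spare points, and let $a=|U|$. For each placement $\pi=(\varphi,\psi_1,\ldots,\psi_m)$ we define an ordered family $\cT_\pi$ of $a$-sets.

Order $V(H)$ according to $\varphi$, breaking ties arbitrarily, so that each $\psi_i$ preserves the order. Start with the family $V(A_1),\ldots,V(A_m)$ and add $k$-subsets of $V(H)$, one at a time, for as long as this is possible without violating $\theta$-sparsity. The process stops, since each step increases the overlap by $k>\theta$. Now extend every set to an $a$-set by points of its own, and identify it with $U$. For $V(A_i)$ the identification extends $\psi_i$. For an added $k$-set it sends that set increasingly to the spare points. These identifications order each $a$-set consistently with $V(H)$, and the $a$-sets meet only in $V(H)$. So their orders have a common linear extension. This defines $\cT_\pi$, which is $\theta$-sparse.

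Let $\cT$ be a disjoint union of all $\cT_\pi$. Apply Lemma~\ref{lem:sparseRamsey} with $q=r^{|E(B)|}$ and with $\max\{t,|\cT|+1\}$ in place of $t$ to obtain $\cG$. For $G\in\cG$ let $g\colon U\to G$ be the increasing bijection. Let $B_G$ be the copy of $B$ in which each vertex $b$ is replaced by $(g(b),\lambda(b))$, with label $\lambda(b)$. Let $F$ be the union of all $B_G$. The first coordinate maps $V(B_G)$ injectively into $G$, so the copies $B_G$ form a $(\theta,t)$-sparse family.

An $r$-coloring of $F$ assigns to each $G\in\cG$ a coloring of $B$. This coloring is the same for all members of some copy of $\cT$, which we identify with $\cT$. Choose a placement $\pi$ that is monochromatic under it, and view $V(H)$ as a subset of $V(\cT_\pi)$. Then $v\mapsto(v,\varphi(v))$ maps $H$ to a monochromatic copy in $F$.

To see that this copy is induced, consider an edge of some $B_G$ within its vertex set. The first coordinates of the edge form a $k$-set $X\subseteq G\cap V(H)$. If $G\notin\cT_\pi$, then $\cT_\pi\cup\{G\}$ is $\theta$-sparse and $X$ could have been added in the process above, a contradiction. If $G$ extends one of the added $k$-sets, then $G\cap V(H)$ consists of spare points, which $B_G$ does not use. Hence $G$ extends some $V(A_i)$. The edge then belongs to the copy of $A_i$, because $\psi_i(A_i)$ is induced in $B$.
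\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonlaminar}}

We shall partition $H$ into laminar parts, force the parts by a laminar $k$-graph, and glue. The way in which the parts of $H$ meet then determines how to color the small subgraphs. We begin with two coloring lemmas. Call a subfamily of a $\theta$-sparse family \emph{linked} if it is connected in the graph that joins two of its members whenever they share exactly $\theta$ points.

\begin{lemma}\label{lem:linked}
The members of a $\theta$-sparse family $\cS$ can be $2$-colored such that
\begin{enumerate}
\item\label{l:a} every monochromatic tight subfamily is linked, and
\item\label{l:b} if $\cU$, $\cU'$ are disjoint tight subfamilies, each monochromatic, and $\cU\cup\cU'$ is tight, then some member of $\cU\cup\cU'$ contains $V(\cU)\cap V(\cU')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|\cS|$, the case $|\cS|\leq 1$ being trivial. If $\cS$ is not tight, then its maximal tight subfamilies partition it by Lemma~\ref{lem:facts}\ref{f:uncross}, and we color them separately. So let $\cS$ be tight. Choose a maximal tight $\cT\subsetneq\cS$, color it by induction, and put $\cN=\cS\setminus\cT$. By Lemma~\ref{lem:facts}\ref{f:uncross} and maximality, every tight subfamily meeting both $\cT$ and $\cN$ contains $\cN$.

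Suppose that $|\cN|\geq 2$, and color $\cN$ by induction. We may assume that both colors occur on $\cN$, because if a constant coloring satisfies~\ref{l:a} and~\ref{l:b}, then every coloring does. Now each monochromatic tight subfamily lies in $\cT$ or in $\cN$, which gives~\ref{l:a}. In~\ref{l:b} the families $\cU$ and $\cU'$ lie on the same side, since otherwise one of them equals $\cN$. So~\ref{l:b} holds by induction.

Suppose that $\cN=\{S\}$. Then $X=S\cap V(\cT)$ has size $\theta$. Call a monochromatic tight $\cU\subseteq\cT$ \emph{bad} if $X\subseteq V(\cU)$ but no member of $\cU$ contains $X$. Two bad families of different colors are disjoint. By Lemma~\ref{lem:facts}\ref{f:disjoint} they share exactly the points of $X$ and their union is tight, contrary to~\ref{l:b}. So we can give $S$ a color that no bad family has.

Let $\cU\neq\{S\}$ be a monochromatic tight subfamily containing $S$. Then $\cU^-=\cU\cap\cT$ is tight, and $X\subseteq V(\cU^-)$ by Lemma~\ref{lem:facts}\ref{f:disjoint}. Since $\cU^-$ is not bad, one of its members contains $X$. As $\cU^-$ is linked, so is $\cU$. Moreover $V(\cU)\cap V(\cU')=V(\cU^-)\cap V(\cU')$ for each $\cU'\subseteq\cT$, so~\ref{l:b} for $\cU,\cU'$ follows from~\ref{l:b} for $\cU^-,\cU'$. For $\cU=\{S\}$ both statements are trivial.
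\end{proof}

\begin{lemma}\label{lem:straddle}
Let $d\in[k-1]$ and let $\cB$ be a $d$-sparse family of nonempty laminar $k$-graphs. Their union has a $2$-coloring with the following property. If $A$, $A'$ are sets of edges from distinct members of $\cB$ and $A\cup A'$ is monochromatic, then each $d$-set in $V(A)\cap V(A')$ is contained in every edge of $A\cup A'$.
\end{lemma}

\begin{proof}
The members of $\cB$ are edge-disjoint, since $d<k$. Say that a set $A$ of edges \emph{covers} $Y$ if $Y\subseteq V(A)$, and \emph{straddles} $Y$ if in addition some edge of $A$ does not contain $Y$. Root each tree of the incidence forest at a $d$-set. Proceeding away from the roots, we color the members of $\cB$ and assign a color $c(X)$ to each $d$-set $X$ in the forest. The roots get arbitrary colors.

Let $B\in\cB$ have parent $X$. For $y\in V(B)$ let $B_y$ be the set of edges of $B$ containing $y$, and choose $x\in X$ with $|B_x|$ minimum. Give color $c(X)$ to $B_x$ and the other color to the rest of $B$.

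If a monochromatic $A\subseteq E(B)$ covers $X$, then $A\subseteq B_x$. For each $y\in X$ the set $B_y$ then meets $B_x$, so it contains $B_x$ by laminarity and the choice of $x$. Hence $A$ has color $c(X)$ and does not straddle $X$.

Next let $Y$ be a child of $B$. If both color classes of $B$ cover $Y$, then for each $y\in Y$ the set $B_y$ meets $B_x$ without being contained in it. Thus $B_x\subseteq B_y$ for all $y\in Y$, and no subset of $B_x$ straddles $Y$. So in any case we can choose $c(Y)$ such that no set of edges of $B$ in color $c(Y)$ straddles $Y$.

Finally let $A\subseteq E(B)$ and $A'\subseteq E(B')$ have the same color, where $B\neq B'$, and suppose that $A$ straddles $Y$ and $A'$ covers $Y$. Then $B$ is not a child of $Y$. So it is the parent of $Y$, and $A$ does not have color $c(Y)$. But $B'$ is a child of $Y$, so $A'$ has color $c(Y)$, a contradiction.
\end{proof}

For $j\in[k]$, the \emph{$j$-components} of a $k$-graph are the connected components of the graph on its edges that joins two edges if they share at least $j$ vertices. Two distinct edges $e$, $f$ of an ordered $k$-graph form an \emph{$I$-pair} if $e\cap f=e[I]=f[I]$. Let $\cI$ be a family of proper subsets of $[k]$, each of size at least $j$. An ordered $k$-graph is \emph{$(j,\cI)$-aligned} if any two distinct edges sharing at least $j$ vertices form an $I$-pair for some $I\in\cI$. If $\cI$ is a chain, then any two edges of a $j$-component share at least $j$ vertices, since they all have the same set $e[I_0]$, where $I_0$ is the smallest member of $\cI\cup\{[k]\}$.

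Let $K$ be an ordered $k$-graph and let $\cC$ be a chain of proper subsets of $[k]$ of size at least $j$. For $p\in[k]$ let $I_p$ be the smallest member of $\cC\cup\{[k]\}$ containing $p$. Define $L(K,\cC)$ to be the $k$-graph formed by the edges
\[
\hat e=\{(p,e[I_p])\mid p\in[k]\},\qquad e\in E(K),
\]
where the vertex $(p,e[I_p])$ is labeled with the $p$-th vertex of $e$.

\begin{lemma}\label{lem:split}
Let $L=L(K,\cC)$.
\begin{enumerate}
\item\label{s:a} Each vertex of $L$ has the same position in all edges containing it, and any two distinct intersecting edges form an $I$-pair with $I\in\cC$. Moreover $L$ is laminar, and every set of edges forms an induced subgraph.
\item\label{s:b} Let $H$ be $(j,\cC)$-aligned and let $\varphi\colon H\to K$ be an order-preserving embedding. For each $j$-component $A$ of $H$, the labeling is an isomorphism from $\hat A=\{\hat e\mid e\in\varphi(A)\}$ onto $\varphi(A)$.
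\end{enumerate}
\end{lemma}

\begin{proof}
Distinct edges $\hat e$, $\hat f$ share exactly the vertices with positions in the largest $I\in\cC$ satisfying $e[I]=f[I]$, and they are disjoint if there is no such $I$. So $L$ is laminar and each edge has a vertex of degree one, which gives~\ref{s:a}. For~\ref{s:b} we only need injectivity. Suppose that $(p,e[I_p])$ and $(p',f[I_{p'}])$ have the same label, where $e,f\in\varphi(A)$ are distinct. The edges $e$, $f$ form an $I$-pair with $I\in\cC$. Hence $p=p'\in I$ and $I_p\subseteq I$, so the two vertices coincide.
\end{proof}

The next lemma is needed for the last case of the proof. Call a $d$-component $D$ \emph{simple} if it is a single $(d+1)$-component, or if there is a $d$-set $\sigma_D$, contained in all edges of $D$, such that the vertex sets of any two $(d+1)$-components of $D$ meet exactly in $\sigma_D$.

\begin{lemma}\label{lem:twoPositions}
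Let $d\in[k-1]$ and $\cI=\cC\cup\Pi$, where $\cC$ is a chain of proper subsets of $[k]$ of size greater than $d$ and $\Pi$ is a set of $d$-subsets of $[k]$. Let $J\in\Pi$ and $I\in\cI$ with $J\not\subseteq I$. Let $H$ be $(d,\cI)$-aligned with all $d$-components simple. For every $t$ there is a labeled $k$-graph $M$ such that
\begin{enumerate}
\item\label{m:a} $M$ is $(d,\cI)$-aligned,
\item\label{m:b} $M$ forces the partition of $H$ into $d$-components, and
\item\label{m:c} any at most $t$ edges of $M$ can be colored red and blue with no red $I$-pair and no blue $J$-pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be an ordered complete $k$-graph in which every $r$-coloring has a monochromatic clique on $|V(H)|$ vertices, and let $L=L(K,\cC)$. Let $U$ be the ordered set consisting of $V(L)$ followed by new points $y_P$, $P\in\Pi$. These points will ensure that edges from different copies of $L$ can share $d$ vertices only in a position from $\Pi$. Put $\rho=d+|\Pi|-1$.

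For each order-preserving injection $\varphi\colon V(H)\to V(K)$ and each $d$-component $D$ of $H$ we define a family $\cT_{\varphi,D}$. It has one copy $U_A$ of $U$ for each $(d+1)$-component $A$ of $D$. If there are at least two such components, then by alignment $\sigma_D$ has the same position $P_D\in\Pi$ in all edges of $D$. In this case we make the following identifications across the sets $U_A$. For each $v\in\sigma_D$ we identify the vertices of the graphs $\hat A$ that have label $\varphi(v)$, and for each $P\neq P_D$ we identify the copies of $y_P$. The identified points occur in the same order in every $U_A$, so the orders have a common extension. Thus $\cT_{\varphi,D}$ is a single set or an ordered sunflower with a kernel of size $\rho$. It is $\rho$-sparse and tight.

Let $\cT$ be a disjoint union of all $\cT_{\varphi,D}$. Lemma~\ref{lem:sparseRamsey} with $q=r^{|E(L)|}$ gives a $(\rho,\max\{t,|\cT|+1\})$-sparse family $\cG$. For $G\in\cG$ let $g\colon U\to G$ be the increasing bijection. Let $L_G$ be the copy of $L$ in which each vertex $b$, of position $p$ say, is replaced by
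\[
\Bigl(g(b),\ \lambda(b),\ p,\ \bigl(g(y_P)\bigr)_{P\in\Pi,\ p\notin P}\Bigr)
\]
and keeps the label $\lambda(b)$. Let $M$ be the union of all $L_G$.

For $X\subseteq V(M)$ let $X^+$ be the set of points of $V(\cG)$ that occur in the first or last coordinate of some vertex in $X$. If $X\subseteq V(L_G)$, then $X^+\subseteq G$, and different subsets of $V(L_G)$ give different sets $X^+$. For an edge $e$ of $M$ and $Q\subseteq[k]$ we have $|e[Q]^+|=|Q|+|\{P\in\Pi\mid Q\not\subseteq P\}|$. Hence
\begin{equation}\label{eq:plus}
|e[Q]^+|=\rho\ \text{ if }Q\in\Pi,\qquad |e[Q]^+|>\rho\ \text{ if }|Q|\geq d\text{ and }Q\notin\Pi.
\end{equation}

\ref{m:a} Edges $e$ of $L_G$ and $f$ of $L_{G'}$ satisfy $e\cap f=e[Q]=f[Q]$ for some $Q$, because vertices record their positions. If $G\neq G'$, then $|G\cap G'|\leq\rho$, so~\eqref{eq:plus} gives $|Q|<d$ or $Q\in\Pi$. In particular the copies $L_G$ are edge-disjoint. Pairs within one copy are covered by Lemma~\ref{lem:split}\ref{s:a}.

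\ref{m:b} Given an $r$-coloring of $M$, take a copy of $\cT$ in $\cG$ all of whose members carry the same coloring of $L$. View this as a coloring of $K$ and choose $\varphi$ such that $\varphi(H)$ is monochromatic. Fix a $d$-component $D$. For each $(d+1)$-component $A$ of $D$ take the copy of $\hat A$ in $L_G$, where $G$ is the member $U_A$ of $\cT_{\varphi,D}$. If there are several $A$, then the vertices representing a given $v\in\sigma_D$ coincide. Indeed, their first three coordinates agree, and their position lies in $P_D$, so their last coordinates involve only points $y_P$ with $P\neq P_D$. These copies of $L$ have no other common vertices. By Lemma~\ref{lem:split}\ref{s:b} we obtain a copy of $D$ that is labeled by $\varphi$ and has the color of $\varphi(H)$.

Let $e$ be an edge of some $L_G$ within the vertex set of this copy. Then $e^+\subseteq G\cap V(\cT_{\varphi,D})$ and $|e^+|>\rho$. So $G\in\cT_{\varphi,D}$ by Lemma~\ref{lem:facts}\ref{f:disjoint}, and $e$ belongs to the corresponding copy of $\hat A$ by Lemma~\ref{lem:split}\ref{s:a}. Thus the copy of $D$ is induced.

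\ref{m:c} The given edges lie in at most $t$ copies $L_G$. Join each of these copies to all sets $e[P]$ with $e\in E(L_G)$ and $P\in\Pi$. The resulting bipartite graph is a forest. Indeed, by~\eqref{eq:plus} the maps $L_G\mapsto G$ and $X\mapsto X^+$ would turn a cycle into a closed non-backtracking walk in the incidence forest of the sets $G$. Root each tree at one of the sets $e[P]$. Color an edge $e$ of $L_G$ red if $e[J]$ is the parent of $L_G$, and blue otherwise.

The edges of a $J$-pair lie in different copies of $L$, and their intersection is the parent of at least one of the two copies. So one of them is red. Now suppose that $e$, $f$ form a red $I$-pair. If they lie in the same copy, then $e[J]=f[J]$ and hence $J\subseteq I$. Otherwise $I\in\Pi$, and $e\cap f$ is the parent of one of the two copies, say the one containing $e$. Then $e[I]=e[J]$. Both conclusions contradict $J\not\subseteq I$.
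\end{proof}

Our last tool is the Ramsey theorem for ordered structures. In its statement a copy is an isomorphic induced substructure.

\begin{theorem}[\cite{AH,NR77}]\label{thm:structures}
Let $\mathbf A$ and $\mathbf B$ be finite linearly ordered structures in a finite relational language. There is such a structure $\mathbf C$ with the property that for every $r$-coloring of the copies of $\mathbf A$ in $\mathbf C$ there is a copy of $\mathbf B$ in which all copies of $\mathbf A$ have the same color.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:nonlaminar}]
Call $j\in[k]$ \emph{good} if
\begin{enumerate}[label=(G\arabic*)]
\item\label{g1} some ordering of $H$ is $(j,\cC)$-aligned for a chain $\cC$, and
\item\label{g2} the family of $j$-components of $H$ is $\theta$-sparse for some $\theta<j$.
\end{enumerate}
The number $k$ is good, with $\cC=\emptyset$, since $m\geq 2$ distinct $k$-sets have overlap less than $k(m-1)$. The number $1$ is not good, since~\ref{g1} would imply that $H$ is laminar. So there is a good $j\geq 2$ such that $d=j-1$ is not good. Fix a chain $\cC$ as in~\ref{g1} and the smallest $\theta\geq 0$ as in~\ref{g2}.

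If $\theta<d$, then no two edges of $H$ share exactly $d$ vertices, and $d$ is good as well. Hence $d\leq\theta<d+1$. By the minimality of $\theta$, some tight family consists of at least two $j$-components.

Let $\approx$ be an equivalence relation on the $d$-subsets of $[k]$. An ordered $k$-graph \emph{respects} $\approx$ if, for each $d$-set $X$ of vertices, the positions of $X$ in the edges containing it are all equivalent. Choose a $(j,\cC)$-aligned ordering of $H$ and a relation $\approx$ respected by it such that $\approx$ has as many classes as possible.

Let $\mathbf B$ be the ordered set $V(H)$ with one $d$-ary relation for each class of $\approx$. This relation consists of the $d$-sets whose position in some edge belongs to the class. Since $H$ respects $\approx$, all its edges induce the same structure $\mathbf A$. Take $\mathbf C$ from Theorem~\ref{thm:structures}, and let $K$ be the ordered $k$-graph whose edges are the copies of $\mathbf A$ in $\mathbf C$. Then $K$ respects $\approx$, and every $r$-coloring of $K$ contains a monochromatic ordered copy of $H$. By Lemma~\ref{lem:split}, $L=L(K,\cC)$ forces the partition of $H$ into $j$-components.

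Lemma~\ref{lem:glue} now gives a labeled $F$ with $F\ito_r H$ that is a $(\theta,t)$-sparse union of copies of $L$. Call the connected components of these copies \emph{cells}. The cells are laminar, and they form a $(\theta,t)$-sparse family by Lemma~\ref{lem:facts}\ref{f:shrink}. Two edges of $F$ share at least $j$ vertices if and only if they lie in the same cell. So $F$ is $(j,\cC)$-aligned. It respects $\approx$, because the labeling maps each of its edges increasingly onto an edge of $K$.

This $F$ works in the first four cases below. Let $F'$ be a union of at most $t$ cells, which we have to color. In every copy of $H$ in $F'$, each $j$-component lies in one cell, and different $j$-components lie in different cells.

\medskip\noindent\emph{Case 1: Some tight family of $j$-components of $H$ is not linked.}
Consider this family in a copy of $H$ in $F'$. Passing from the components to their cells does not decrease any degree, and by sparsity it does not increase the overlap. So the cells form a tight family, and a vertex in at least two of them lies in all the corresponding components. Hence two of these cells have the same intersection as their components, and the family of cells is not linked. Color the cells of $F'$ by Lemma~\ref{lem:linked} and give each edge the color of its cell. Then no copy of $H$ is monochromatic.

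\medskip
From now on all tight families of $j$-components are linked. In particular $\theta$ is an integer, so $\theta=d$. Let $T$ be the incidence forest of the cells of $F'$, with each tree rooted at a $d$-set.

\medskip\noindent\emph{Case 2: Some $j$-component $A$ of $H$ shares two different $d$-sets with other $j$-components.}
Color the cells at depth $1$ modulo $4$ red and those at depth $3$ modulo $4$ blue. In a copy of $H$, one of the two $d$-sets is a child of the cell containing $A$. Every other cell containing this set has the opposite color, so the copy is not monochromatic.

\medskip\noindent\emph{Case 3: Some $d$-set shared by two $j$-components of $H$ is not contained in all their edges.}
The coloring of Lemma~\ref{lem:straddle}, applied to the cells of $F'$, has no monochromatic copy of $H$.

\medskip
Suppose that none of Cases 1--3 applies. Then each $j$-component shares at most one $d$-set with the others, and this set lies in all its edges. So all $d$-components of $H$ are simple. Consider a family $\cS$ of at least two $d$-components, and let $\cS'$ be the family of $j$-components contained in them. Then $\cS'$ is not linked and hence not tight. Therefore
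\[
\ov(\cS)=\ov(\cS')-d(|\cS'|-|\cS|)<d(|\cS|-1).
\]
Thus~\ref{g2} holds for $d$. Since $d$ is not good, \ref{g1} fails for $d$.

\medskip\noindent\emph{Case 4: Some class of $\approx$ has at least two elements.}
Let $J$ belong to such a class, and let $\approx'$ arise from $\approx$ by making $\{J\}$ a class of its own. By Lemma~\ref{lem:split}\ref{s:a}, a $d$-set $X$ has the same position in all edges of a cell $B$ that contain it. Mark the edge $BX$ of $T$ if $X=e[J]$ for some edge $e$ of $B$. Since $T$ is a forest, its nodes can be $2$-colored such that adjacent nodes have different colors exactly at the marked edges. Give each edge of $F'$ the color of its cell. If two edges of the same color contain $X$, then $X$ has position $J$ in both or in neither. So each color class is $(j,\cC)$-aligned and respects $\approx'$. By the choice of $\approx$ it contains no copy of $H$.

\medskip\noindent\emph{Case 5: All classes of $\approx$ are singletons.}
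Now $H$ is $(d,\cC\cup\binom{[k]}d)$-aligned. Choose an inclusion-minimal $\cI\subseteq\cC\cup\binom{[k]}d$ such that some ordering of $H$ is $(d,\cI)$-aligned, and give $H$ such an ordering. Since~\ref{g1} fails for $d$, the family $\cI$ is not a chain. So there are $I,J\in\cI$ with $|J|=d$ and $J\not\subseteq I$. By minimality, every $(d,\cI)$-aligned ordering of $H$ has both an $I$-pair and a $J$-pair.

Take $M$ from Lemma~\ref{lem:twoPositions}, applied with the chain $\cI\cap\cC$ and $\Pi=\cI\setminus\cC$. As~\ref{g2} holds for $d$, Lemma~\ref{lem:glue} gives a labeled $F^*$ with $F^*\ito_r H$ that is a union of copies of $M$, any two sharing fewer than $d$ vertices. So $F^*$ is $(d,\cI)$-aligned, and each of its $I$-pairs and $J$-pairs lies in one copy of $M$. Given at most $t$ edges of $F^*$, color them within each copy of $M$ as in Lemma~\ref{lem:twoPositions}\ref{m:c}. Every copy of $H$ among these edges inherits a $(d,\cI)$-aligned ordering. It is not red since it contains an $I$-pair, and it is not blue since it contains a $J$-pair. Thus $F^*$ is the required $k$-graph.
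\end{proof}

\subsection{Proof of Theorem~\ref{thm:laminar}}

Let $j$ be the largest size of an intersection of two distinct edges of $H$, and let $s$ be the largest number of edges of $H$ containing a common $j$-set. Then $1\leq j<k$ and $s\geq 2$. In this proof a \emph{star} is a sunflower of $s$ edges with a kernel of size $j$. So $H$ contains a star. Put $\Delta=r(s-1)$ and assume that $t>s$. We first construct a $k$-graph $Z$ such that
\begin{enumerate}[label=(Z\arabic*)]
\item\label{z1} every $r$-coloring of $Z$ contains a monochromatic induced star, and
\item\label{z2} any at most $t$ edges of $Z$ can be $r$-colored without a monochromatic star.
\end{enumerate}

Start with a star $e_1,\ldots,e_s$ with kernel $N$. For $i=1,\ldots,s-1$ choose a $(j-1)$-set $C_i\subset N$ and vertices $u_i\in e_i\setminus N$ and $v_i\in e_{i+1}\setminus N$ such that
\[
C_i\cup\{u_i\}\neq C_{i-1}\cup\{v_{i-1}\}\qquad\text{for }i\geq 2.
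\]
There are $j(k-j)\geq 2$ candidates for $C_i\cup\{u_i\}$, so this is possible. This is the only place where $k\geq 3$ is used.

Let $\Gamma$ be a $\Delta$-regular bipartite graph of girth greater than $t+1$, for instance the bipartite double cover of a graph from~\cite{ES}, and let $uv$ be one of its edges. For each $i$ take a copy $\Gamma_i$ of $\Gamma-uv$ in which $u=u_i$, $v=v_i$, and all other vertices are new. Extend each edge of $\Gamma_i$ to a $k$-set by adding $C_i$ and $k-j-1$ new vertices of its own. These $k$-sets and $e_1,\ldots,e_s$ are the edges of $Z$.

Any two edges of $Z$ share at most $j$ vertices. The $j$-sets lying in more than one edge are $N$, which lies in $s\leq\Delta$ edges, and the sets $C_i\cup\{x\}$ with $x\in V(\Gamma_i)$. By our choice the latter sets are pairwise distinct, and each lies in exactly $\Delta$ edges.

Consider at most $t$ edges of $Z$. Those coming from $\Gamma_i$ form a forest in $\Gamma_i$ in which no tree contains both $u_i$ and $v_i$. Root each tree, at $u_i$ or $v_i$ if it contains one of them. List the given edges, beginning with those among $e_1,\ldots,e_s$ and continuing by distance from the roots. Then each edge has at most $j$ vertices in the union of the earlier ones. So at most one of its $j$-subsets lies in earlier edges, and in at most $\Delta-1$ of them. Some color occurs at most $s-2$ times on these, and greedy coloring proves~\ref{z2}. The same list shows that $E(Z)$ is $(j,t)$-sparse. Stars are tight, so all stars of $Z$ are induced by Lemma~\ref{lem:facts}\ref{f:disjoint}.

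Suppose that an $r$-coloring of $Z$ has no monochromatic star. Then each set $C_i\cup\{x\}$ lies in exactly $s-1$ edges of each color. Fix a color, and sum these numbers over either side of $\Gamma_i$. The two sums are equal, as the sides have the same size. Every edge of that color coming from $\Gamma_i$ contributes once to each sum, whereas $e_i$ can contribute only to one sum and $e_{i+1}$ only to the other. Hence $e_i$ and $e_{i+1}$ have the same color. So the star $e_1,\ldots,e_s$ is monochromatic. This contradiction proves~\ref{z1}.

\medskip
Now order $V(H)$ by nonincreasing degree. If $x\in e\cap f$ and $y\in e\setminus f$ for edges $e$, $f$, then $x$ has larger degree than $y$ by laminarity. So any two edges meet in an initial segment of both, and each vertex has the same position in all its edges. Partition $E(H)$ according to the set of the first $j$ vertices. Each part consists of at most $s$ edges that pairwise meet exactly in this set. A vertex belonging to two parts has position at most $j-1$. So each part shares at most $j-1$ vertices with the union of the others, and the partition is $(j-1)$-sparse.

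Order $V(Z)$ arbitrarily and label each vertex with itself. Given a monochromatic induced star in $Z$ with kernel $\{z_1,\ldots,z_j\}$, embed each part into this star so that the vertex of position $p\leq j$ goes to $z_p$. These embeddings agree on shared vertices and have induced images, so they form a placement. Thus $Z$ forces the partition by~\ref{z1}.

Lemma~\ref{lem:glue} gives $F$ with $F\ito_r H$ that is a union of copies of $Z$, any two sharing at most $j-1$ vertices. Every star of $F$ lies in one of these copies. By~\ref{z2}, any at most $t$ edges of $F$ have an $r$-coloring without a monochromatic star, and hence without a monochromatic copy of $H$.\qed

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:induced}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $H$ is not a matching, then it is $r$-Ramsey infinite by Theorems~\ref{thm:nonlaminar} and~\ref{thm:laminar} and Observation~\ref{obs:local}. An edgeless $k$-graph is clearly $r$-Ramsey finite. So let $H$ be a matching with $m\geq 1$ edges, and let $F$ be a minimal $r$-Ramsey hypergraph of $H$.

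Suppose that $F$ contains a sunflower with $rk(m-1)+2$ edges, and let $e$ be one of them. By minimality $F-e$ has an $r$-coloring without a monochromatic copy of $H$. Since $|V(F)|\geq|V(H)|$, no color class contains $m$ disjoint edges. Some color occurs on more than $k(m-1)$ edges of the sunflower, and we give this color to $e$. Now there are $m$ disjoint edges of this color, including $e$. The other $m-1$ edges avoid the kernel, so they meet at most $k(m-1)$ edges of the sunflower. Hence $e$ can be replaced by another sunflower edge of the same color, a contradiction.

By the sunflower lemma of Erd\H{o}s and Rado~\cite{ER}, $F$ has at most $k!\,(rk(m-1)+1)^k$ edges. If $F$ has an isolated vertex, then $|V(F)|=|V(H)|$ by minimality. So there are only finitely many possibilities for $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
If $H$ has at most one edge, then $H$ is its only minimal induced $r$-Ramsey hypergraph. In view of Theorems~\ref{thm:nonlaminar} and~\ref{thm:laminar}, it remains to treat matchings with $m\geq 2$ edges and, for $k=2$, star forests of maximum degree $m\geq 2$. In both cases we construct $F$ with $F\ito_r H$ such that each induced subgraph on at most $t$ vertices has a $2$-coloring without monochromatic induced copies of $H$.

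By a theorem of Erd\H{o}s and Hajnal~\cite{EH} there is an $m$-uniform hypergraph $\cE$ with chromatic number greater than $r$ and without cycles of length at most $t$. We call its vertices \emph{points} and its edges \emph{lines}. Two distinct points are \emph{far} if no line contains both. Since $t\geq 4$, any $m$ points no two of which are far form a line, and for two far points at most one point is collinear with both. Moreover any at most $t$ points can be $2$-colored such that no line among them is monochromatic.

\medskip\noindent\emph{Star forests.}
Let $\Gamma$ be the graph that joins all pairs of far points and has one more vertex $w$ adjacent to all points. In an $r$-coloring of $\Gamma$ the edges at $w$ define a coloring of the points, and a monochromatic line gives a monochromatic induced $K_{1,m}$. So the disjoint union $F$ of $r|V(H)|$ copies of $\Gamma$ satisfies $F\ito_r H$. Given at most $t$ vertices of $F$, choose a map $\chi$ from them to $\{0,1\}$ that is not constant on any line among them, and color each edge $xy$ with $\chi(x)+\chi(y)$ modulo $2$. The leaves of an induced $K_{1,m}$ form a line, so no such star is monochromatic.

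\medskip\noindent\emph{Matchings.}
Take pairwise disjoint $k$-sets $e_x$, one for each point $x$, and let $V(F)$ be their union. The edges of $F$ are the sets $e_x$ and, as \emph{extra edges}, all $k$-sets that meet both $e_x$ and $e_y$ for some far points $x$, $y$. The edges $e_x$ of $m$ points form an induced matching if and only if these points form a line. Hence $F\ito_r H$.

Given at most $t$ vertices, $2$-color the edges $e_x$ among them such that no line is monochromatic. Let $f$ be an extra edge containing $u\in e_x$ and $v\in e_y$, where $x$, $y$ are far, and suppose that $f$ and $f'$ form an induced matching. If $k\geq 3$, then replacing a vertex of $f\setminus\{u,v\}$ by a vertex of $f'$ gives a third edge in $f\cup f'$, which is impossible. If $k=2$, then both vertices of $f'$ lie in $e_z$, where $z$ is the unique point collinear with both $x$ and $y$. So $f'=e_z$, and we give $f$ the color that $e_z$ does not have. All remaining edges are colored arbitrarily. Then no induced matching with $m$ edges is monochromatic.
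\end{proof}

\section{Conclusions}\label{sec:conclusion}

Theorem~\ref{thm:main} determines the Ramsey finite $k$-graphs for every $k\geq 3$ and any number of colors, and Theorem~\ref{thm:induced} does the same for induced copies in all uniformities. The proof also locates the difference between graphs and hypergraphs. In the gadget $Z$, an inner edge of the initial star uses three different $j$-subsets: the kernel, and one set for each of the two adjacent senders. An edge of a graph has only two vertices, which leaves room for the odd stars in Theorem~\ref{thm:graphs}.

\paragraph{The asymmetric case.}
Our colorings use that the same $k$-graph is forbidden in both colors, so they do not settle the problem for pairs. For graphs, the Ramsey finite pairs include a family of pairs of star forests with no symmetric counterpart~\cite{Fa,Mao}.

\begin{question}
Let $k\geq 3$ and let $H$, $H'$ be $k$-graphs, neither of them a matching. Are there infinitely many minimal $k$-graphs in which every red-blue coloring contains a red $H$ or a blue $H'$?
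\end{question}

\paragraph{Ordered hypergraphs.}
Vertex orderings are only a tool in our proofs. If the copies of $H$ must respect a prescribed ordering, then the answer changes. For example, a star whose center is its first vertex is Ramsey finite as an ordered graph, whatever its size~\cite{Ro}.

\begin{question}
Which ordered $k$-graphs have only finitely many minimal ordered Ramsey hypergraphs?
\end{question}

\begin{thebibliography}{99}\small

\bibitem{AH} F.~G. Abramson and L.~A. Harrington. Models without indiscernibles. \emph{J. Symbolic Logic} 43 (1978), 572--600.

\bibitem{BMS} J.~Balogh, R.~Morris, and W.~Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{BEFRS} S.~A. Burr, P.~Erd\H{o}s, R.~J. Faudree, C.~C. Rousseau, and R.~H. Schelp. Ramsey-minimal graphs for star-forests. \emph{Discrete Math.} 33 (1981), 227--237.

\bibitem{BEFS} S.~A. Burr, P.~Erd\H{o}s, R.~J. Faudree, and R.~H. Schelp. A class of Ramsey-finite graphs. In \emph{Proc. 9th Southeastern Conf. on Combinatorics, Graph Theory and Computing} (1978), 171--180.

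\bibitem{BEL} S.~A. Burr, P.~Erd\H{o}s, and L.~Lov\'asz. On graphs of Ramsey type. \emph{Ars Combin.} 1 (1976), 167--190.

\bibitem{CMSW} M.~Christoph, A.~Martinsson, R.~Steiner, and Y.~Wigderson. Resolution of the Kohayakawa--Kreuter conjecture. \emph{Proc. Lond. Math. Soc.} 130 (2025), e70013.

\bibitem{CP} D.~Clemens and Y.~Person. Minimum degrees and codegrees of Ramsey-minimal 3-uniform hypergraphs. \emph{Combin. Probab. Comput.} 25 (2016), 850--869.

\bibitem{CG} D.~Conlon and W.~T. Gowers. Combinatorial theorems in sparse random sets. \emph{Ann. of Math.} 184 (2016), 367--454.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal. On chromatic number of graphs and set-systems. \emph{Acta Math. Acad. Sci. Hungar.} 17 (1966), 61--99.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{ES} P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963), 251--257.

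\bibitem{Fa} R.~Faudree. Ramsey minimal graphs for forests. \emph{Ars Combin.} 31 (1991), 117--124.

\bibitem{FRS} E.~Friedgut, V.~R\"odl, and M.~Schacht. Ramsey properties of random discrete structures. \emph{Random Structures Algorithms} 37 (2010), 407--436.

\bibitem{G17} L.~Gugelmann, R.~Nenadov, Y.~Person, N.~\v{S}kori\'c, A.~Steger, and H.~Thomas. Symmetric and asymmetric Ramsey properties in random hypergraphs. \emph{Forum Math. Sigma} 5 (2017), e28.

\bibitem{Lu} T.~{\L}uczak. On Ramsey minimal graphs. \emph{Electron. J. Combin.} 1 (1994), R4.

\bibitem{Mao} Y.~Mao. Ramsey-finiteness for graph pairs: A complete solution to the Burr--Erd\H{o}s--Faudree--Schelp conjectures. arXiv:2604.17356 (2026).

\bibitem{MMM} W.~Mendon\c{c}a, M.~Miralaei, and G.~O. Mota. Graphs with asymmetric Ramsey properties. arXiv:2511.02963 (2025).

\bibitem{NPSS} R.~Nenadov, Y.~Person, N.~\v{S}kori\'c, and A.~Steger. An algorithmic framework for obtaining lower bounds for random Ramsey problems. \emph{J. Combin. Theory Ser. B} 124 (2017), 1--38.

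\bibitem{NS} R.~Nenadov and A.~Steger. A short proof of the random Ramsey theorem. \emph{Combin. Probab. Comput.} 25 (2016), 130--144.

\bibitem{NR77} J.~Ne\v{s}et\v{r}il and V.~R\"odl. Partitions of finite relational and set systems. \emph{J. Combin. Theory Ser. A} 22 (1977), 289--312.

\bibitem{NR78} J.~Ne\v{s}et\v{r}il and V.~R\"odl. The structure of critical Ramsey graphs. \emph{Acta Math. Acad. Sci. Hungar.} 32 (1978), 295--300.

\bibitem{ReRo} C.~Reiher and V.~R\"odl. The girth Ramsey theorem. arXiv:2308.15589 (2023).

\bibitem{RR} V.~R\"odl and A.~Ruci\'nski. Threshold functions for Ramsey properties. \emph{J. Amer. Math. Soc.} 8 (1995), 917--942.

\bibitem{Ro} J.~Rollin. Minimal ordered Ramsey graphs. arXiv:1712.09034 (2017).

\bibitem{ST} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent. Math.} 201 (2015), 925--992.

\end{thebibliography}

\end{document}
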